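\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\val}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Lower Bounds for Imperfect Quantum Disclosure\\[4pt] and Zero Knowledge}

\vspace{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cryptographic protocols are usually allowed to fail, and to leak, with small probability. This tolerance defeats the algebraic arguments that bound the cost of perfect protocols. For the conditional disclosure of quantum secrets, the known communication lower bounds for explicit predicates drop from linear to logarithmic once both errors are constant, and improving them is an open problem. In this work, we show that the inner product predicate on $n$ bits requires $\Omega(\sqrt n)$ qubits of communication, for any constant gap between correctness and privacy, even with unlimited shared entanglement. We also prove polynomial lower bounds for honest-verifier quantum statistical zero-knowledge communication. Both results follow from one nearly sharp statement: the trace norm of a low-rank matrix-valued function cannot compute the inner product, even on average. The proof uses a recent geometric theorem of OpenAI on tensors. Its new ingredients are a reduction from the trace norm to a single operator inverse, and an exact polynomial formula for that inverse on typical subspaces.
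\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Determining how much communication privacy requires is a basic task of information-theoretic cryptography. One of its simplest instances is the \emph{conditional disclosure of secrets} \citep{gikm}. Alice holds $x\in\{0,1\}^n$ and a secret, and Bob holds $y\in\{0,1\}^n$. Each sends one message to a referee who knows $x$ and $y$. The referee should learn the secret if a public predicate $f(x,y)$ equals one, and nothing otherwise. In the quantum version \citep{abmsv}, the parties share entanglement and their messages are quantum.

Let $\rho_s(x,y)$ be the state received by the referee when the secret is the bit $s$, and let $\Delta=(\rho_0-\rho_1)/2$. Privacy and correctness require that
\begin{equation}\label{eq:gap}
\norm{\Delta(x,y)}_1\le\epsilon_0\ \text{ if } f(x,y)=0,\qquad\text{and}\qquad \norm{\Delta(x,y)}_1\ge\epsilon_1\ \text{ if } f(x,y)=1,
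\end{equation}
where $\norm{\cdot}_1$ is the trace norm. When $\epsilon_0=0$ or $\epsilon_1=1$, one of these conditions is an algebraic equation, and rank and discrepancy methods give linear lower bounds \citep{aklmpw,acm}. When $0<\epsilon_0<\epsilon_1<1$, one has to deal with the trace norm itself. Replacing it by a smooth norm loses a factor exponential in the message length. To our knowledge, the best communication lower bound for an explicit predicate in this regime has remained $\Omega(\log n)$; see \citet{aklmpw} and \citet{gmow}.

We prove a polynomial lower bound for the inner product predicate $\IP_n(x,y)=\sum_i x_iy_i \bmod 2$. The argument uses little about the protocol beyond the fact that the entries of $\Delta$, as functions of $(x,y)$, are close to matrices of low rank. For this reason it also applies to zero-knowledge proofs with a two-party verifier.

\paragraph*{Outline} Section~\ref{sec:overview} summarizes the results. Section~\ref{sec:framework} defines low-rank pencils and states the geometric theorem on which we rely. Section~\ref{sec:trace} proves the lower bound for the trace norm. Sections~\ref{sec:cds} and~\ref{sec:zk} apply it to conditional disclosure and to zero knowledge. The remaining proofs are in the supplementary material.

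\paragraph*{Notation} Logarithms are to base two, and $a\gtrsim b$ means $a\ge cb$ for an absolute constant $c>0$. We write $H(x,y)=(-1)^{\IP_n(x,y)}$ and $[t]=\{1,\dots,t\}$. Expectations over inputs are uniform. The operator and Frobenius norms are $\norm{\cdot}$ and $\norm{\cdot}_F$. For a $d\times d$ matrix $A$, we let $\tau(A)=\tr(A)/d$. The \emph{Schmidt rank} of an operator on a tensor product of two spaces is the least number of terms in a representation $\sum_jA_j\otimes B_j$.

\subsection{Overview of main results}\label{sec:overview}

Our first result places no restriction on entanglement, local memory or computation.

\begin{theorem}[Informal version of Theorem~\ref{thm:cds} in Section~\ref{sec:cds}]
For all constants $\epsilon_0<\epsilon_1$, quantum conditional disclosure of one bit for $\IP_n$ requires $\Omega(\sqrt n)$ qubits of communication.
\end{theorem}

Since $O(n)$ classical bits suffice, the communication cost is determined up to a square. Our second result concerns a prover who must convince Alice and Bob that $f(x,y)=1$ without teaching them anything that they could not cheaply generate themselves.

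\begin{theorem}[Informal version of Theorem~\ref{thm:zk} in Section~\ref{sec:zk}]
An honest-verifier quantum statistical zero-knowledge protocol for $\IP_n$ costs $\Omega(\sqrt n)$ qubits if it has a constant number of rounds, and $\Omega(n^{1/6})$ qubits in general.
\end{theorem}

In both models, a protocol yields a \emph{pencil}: a function $\Delta(x,y)=\sum_{j=1}^r a_j(x)b_j(y)E_j$, where the $E_j$ are fixed $d\times d$ matrices.

\begin{theorem}[Informal version of Theorem~\ref{thm:trace} in Section~\ref{sec:trace}]
If a pencil satisfies \eqref{eq:gap} for $f=\IP_n$ on seven eighths of the inputs, then
\[
\log(2rd)\gtrsim\left(1-\frac{\epsilon_0}{\epsilon_1}\right)\sqrt n .
\]
For fixed $\epsilon_0<\epsilon_1$, this is sharp up to a factor $\log n$.
\end{theorem}

Two features of the trace norm make this difficult. First, the singular values that contribute to it may lie at $\log d$ different scales. We merge these scales by a random positive map, after which a single inverse detects whether the norm is large. Second, the singular vectors depend on both inputs, so neither party can select one. We avoid selecting them by inverting many copies of the whole operator at once. On the subspace where no eigenvector is repeated unusually often, that inverse is exactly a polynomial of bounded degree per copy.

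\subsection{Related Work}

For classical conditional disclosure, \citet{gkw} proved logarithmic lower bounds for general protocols. Linear bounds hold under perfect privacy \citep{aarv} or perfect correctness \citep{av}. \citet{av} also showed that strong lower bounds for Arthur--Merlin communication would extend to imperfect protocols.

\citet{abmsv} introduced the quantum model and connected it to position verification. \citet{aklmpw} transferred much of the classical theory to it, including the logarithmic bound and a linear bound under perfect privacy. They also related it to two-message and zero-knowledge quantum proofs in communication complexity. \citet{acm} bounded the entanglement by a matrix rank when one error vanishes, and \citet{gmow} compared the classical and quantum models further.

Recently, \citet{openai} constructed tensor invariants that behave like lengths in the Euclidean plane. From this line of work, \citet{cqw} and \citet{kt} deduced that the inner product lies outside the communication polynomial hierarchy. The latter also proved an $\Omega(\sqrt n)$ Arthur--Merlin lower bound, which gives a polynomial bound for \emph{classical} disclosure through \citet{av}. \citet{wun} then proved an $\Omega(n^{1/4})$ bound for randomized PP protocols; our account of the preceding three works follows his. These lower bounds concern scalar matrices. They apply to classical disclosure because total variation is an average of scalar tests over transcripts. We know of no such reduction for the trace norm.

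The argument of \citet{wun} is the closest to ours, and Section~\ref{sec:inverse} follows its design. From it we take the use of tensor powers, the multiplicity cutoff with its inclusion--exclusion expansion, and the two networks in Lemma~\ref{lem:networks}, which build on \citet{kt}. We also use the signed translates of \citet{aw}, and the passage from phases to a swap, which Wunderlich adapts from OpenAI. He inverts scalars of bounded height by a $2$-adic approximation. We invert operators by an exact identity, with no bound on their entries or condition number.

\section{The framework of pencils and placed tensors}\label{sec:framework}

A \emph{pencil of size $d$ and rank at most $r$} is a function on $\{0,1\}^n\times\{0,1\}^n$ of the form
\[
\Delta(x,y)=\sum_{j=1}^r a_j(x)\,b_j(y)\,E_j,\qquad a_j(x),\,b_j(y)\in\mathbb C,\quad E_j\in\mathbb C^{d\times d}.
\]
It is \emph{real} if all these data are real, and \emph{symmetric} if in addition every $E_j$ is symmetric. Rank is subadditive under sums and direct sums, and submultiplicative under products and tensor products. Applying a fixed linear map to the values does not increase it.

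For $0\le\epsilon_0<\epsilon_1$, we say that $\Delta$ \emph{$(\epsilon_0,\epsilon_1)$-separates} $f$ if \eqref{eq:gap} holds for at least a $7/8$ fraction of the inputs.

A \emph{placed tensor} has one finite-dimensional complex factor at each of finitely many sites in $\R^2$. A \emph{wire} of dimension $k$ is the tensor $\sum_{i\le k}e_i\otimes e_i$ on two sites. We place an operator on $\mathcal A\otimes\mathcal B$ on a rectangle by putting its two input legs at the top corners and its two output legs at the bottom corners, with $\mathcal A$ on the left. The swap $Y_\ell$ of two $\ell$-qubit registers is then the product of two diagonal wires.

The next proposition is the one deep result that we use without proof. It rests on \citet[Part IV and Theorems 5.8 and 8.1]{openai}, and we quote it from \citet[Section 3]{wun}. Items (a)--(c) are his rules 1--3. Item (d) is his Lemma 3.1 with the divisible error set to zero.

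\begin{proposition}[\citealp{openai,wun}]\label{prop:plane}
There is a function $\val$ from placed tensors to $\R\cup\{-\infty\}$, with $\val(0)=-\infty$, that has the following properties.
\begin{enumerate}
\item[(a)] A wire of dimension $k$ has value $\log k$ times its Euclidean length. Moreover, $\val(T\otimes T')\le\val(T)+\val(T')$.
\item[(b)] Applying a linear map at each site does not increase $\val$. This includes contracting two legs at a common site. Adjoining one-dimensional factors and multiplying by a nonzero scalar preserve $\val$.
\item[(c)] If $T_1,\dots,T_k$ have the same format, on sites whose convex hull has semiperimeter $\kappa>0$, then $\val(\sum_iT_i)\le\max_i\val(T_i)+\kappa\log k$.
\item[(d)] Let $X$ have entries in $2^{-6\ell}\mathbb Z$ and satisfy $\norm{X-Y_\ell}_F\le\norm{Y_\ell}_F/64$. On a rectangle of height three and width $0<w\le1$,
\begin{equation}\label{eq:swap}
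\val(X)\ge2\ell\sqrt{9+w^2}-32 .
\end{equation}
\end{enumerate}
\end{proposition}

Our operators will have uncontrolled denominators. A padding argument, given in Appendix~\ref{app:geometry}, removes that restriction from (d).

\begin{corollary}\label{cor:rational}
Inequality \eqref{eq:swap} holds for every rational $X$ with $\norm{X-Y_\ell}_F<\norm{Y_\ell}_F/64$.
\end{corollary}

\section{The trace norm of a low-rank pencil}\label{sec:trace}

\begin{theorem}\label{thm:trace}
If a pencil of size $d$ and rank at most $r$ $(\epsilon_0,\epsilon_1)$-separates $\IP_n$ or its complement, then $\log(2rd)\gtrsim(1-\epsilon_0/\epsilon_1)\sqrt n$.
\end{theorem}

We derive this from a statement about inverses.

\begin{theorem}\label{thm:inverse}
Let $D$ be a symmetric pencil of rank at most $r$ whose size $d$ is a power of two. Suppose that every $D(x,y)$ is invertible, with $\norm{D(x,y)^{-1}}\le1$, and that
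\[
\mu=E\left[H(x,y)\,\tau\!\left(D(x,y)^{-1}\right)\right]
\]
satisfies $|\mu|\ge1/4$. Then $\log(4rd)\gtrsim\sqrt n$.
\end{theorem}

Section~\ref{sec:reduction} gives the reduction, Section~\ref{sec:inverse} proves Theorem~\ref{thm:inverse}, and Section~\ref{sec:sharp} shows that the exponent cannot be improved.

\subsection{Reduction to a single inverse}\label{sec:reduction}

Up to constants, $|\sigma|$ is the sum over scales $j$ of the clipped quadratics $2^{-j}\min(4^j\sigma^2,1)$. Geometric scales of this kind underlie rational approximation of the absolute value \citep{newman}. Rather than use one inverse per scale, we encode the weight $2^{-j}$ as a number of randomly rotated copies, in the spirit of the stable sketches of \citet{indyk}. One inverse then clips all scales together. The proof is in Appendix~\ref{app:merge}.

\begin{lemma}[Merging scales]\label{lem:merge}
Let $d$ be a power of two. There is a random linear map $\Phi$ on $\R^{d\times d}$, preserving positive semidefiniteness, with the following property. For every real $d\times d$ matrix $A$, the number $\zeta(A)=\tau\big((I+\Phi(A^{\mathsf T}A))^{-1}\big)\in[0,1]$ satisfies
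\[
\zeta(A)\ge\frac{15}{16}\ \text{ if }\norm{A}_1\le2^{-14},\qquad\text{and}\qquad E_\Phi\,\zeta(A)\le\frac1{16}\ \text{ if }\norm{A}_1\ge2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We may assume $n\ge3$. Let $\gamma=1-\epsilon_0/\epsilon_1$ and $k=\lceil15/\gamma\rceil$. The trace norm is multiplicative, so the thresholds for $\Delta^{\otimes k}$ have ratio $(1-\gamma)^k\le2^{-15}$.

Replace each complex entry of $\Delta^{\otimes k}$ by its real $2\times2$ representation, which doubles the trace norm. After padding with zeros and rescaling, we obtain a real pencil $A$ that $(2^{-14},2)$-separates the same predicate $f$. Its rank is at most $4r^k$, and its size is a power of two below $4d^k$.

By Lemma~\ref{lem:merge} and averaging, some fixed $\Phi$ satisfies
\[
E\,\big|\zeta(A(x,y))-\mathbf 1\{f(x,y)=0\}\big|\le\frac1{16}+\frac18 .
\]
The sign $H$ is constant on $\{f=0\}$, a set of probability at least $1/2-2^{-n-1}\ge7/16$. Hence $D=I+\Phi(A^{\mathsf T}A)$ has $|\mu|\ge1/4$. Its values are symmetric and satisfy $D\succeq I$, so we may symmetrize its coefficients. Its rank is at most $17r^{2k}$. Theorem~\ref{thm:inverse} now gives $k\log(2rd)\gtrsim\sqrt n$, and $k\le16/\gamma$.
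\end{proof}

\subsection{Lower bound for the inverse of a pencil}\label{sec:inverse}

Write $D=\sum_ja_jb_jE_j$ and $m=n+\log d$. Give each party the $m$-qubit space $\mathcal A=\mathcal B=\R^{2^n}\otimes\R^d$, consisting of an input register and an auxiliary register. Define
\[
\bD=\sum_{j=1}^r\big(\diag(a_j)\otimes E_j\big)\otimes\big(\diag(b_j)\otimes I\big).
\]
This symmetric operator has dimension $M=4^m$ and Schmidt rank at most $r$. When the input registers hold $(x,y)$, it applies $D(x,y)$ to the left auxiliary register. Fix
\[
w=20/\sqrt m,\qquad K=2^{640000},\qquad t\text{ a positive multiple of }M .
\]
We will obtain a contradiction from the assumption
\begin{equation}\label{eq:small}
wK\log(4rd)\le1 .
\end{equation}
Note that \eqref{eq:small} implies $w\le1$.

\subsubsection{Replacing the inverse by a polynomial}

Let $\theta_1,\dots,\theta_M$ be the eigenvalues of $\bD$ in an orthonormal eigenbasis. The product eigenbasis of $t$ copies is indexed by words $z\in[M]^t$. Call a letter \emph{heavy} in a word or subword if it occurs there more than $h=Kt/M$ times.

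A subword without heavy letters is contained in a known multiset, namely $h$ copies of every letter. The moments of its eigenvalues therefore determine those of the complementary multiset. This turns the reciprocal of their product into a polynomial.

\begin{lemma}[Exact reciprocal]\label{lem:reciprocal}
For each $J\subseteq[t]$, there is a polynomial $p_J$ of total degree at most $Kt$ such that
\[
p_J\big((\theta_{z_i})_{i\in J}\big)=\prod_{i\in J}\theta_{z_i}^{-1}\qquad\text{whenever $z_J$ has no heavy letter.}
\]
\end{lemma}

\begin{proof}
Let $\Theta=\prod_a\theta_a^h\neq0$. Define $p_J(u)$ as the coefficient of $\xi^{Kt-|J|}$ in the formal power series
\[
\frac1\Theta\cdot\frac{\prod_{a=1}^M(1+\xi\theta_a)^h}{\prod_{i\in J}(1+\xi u_i)} .
\]
This coefficient is a polynomial in $u$ of degree at most $Kt-|J|$. If $u_i=\theta_{z_i}$ and no letter is heavy, every factor of the denominator cancels. What remains is a polynomial in $\xi$ of degree $Kt-|J|$, whose leading coefficient is $\prod_{i\in J}\theta_{z_i}^{-1}$.
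\end{proof}

The eigenbasis is used only to verify the identity. The polynomial itself can be evaluated on the $t$ commuting copies of $\bD$. Words with a few heavy positions can be corrected by operators on a few copies, and the other words span a small subspace. The next lemma makes this precise; see Appendix~\ref{app:decomp}.

\begin{lemma}\label{lem:decomp}
The operator $(\bD^{-1})^{\otimes t}$ is the sum of
\begin{enumerate}
\item[(i)] at most $3^t$ operators $OP$, where $O$ acts on at most $t/400$ copies and $P$ has Schmidt rank at most $(4r)^{Kt}$, and
\item[(ii)] one operator of matrix rank at most $2^{2mt-1598t}$.
\end{enumerate}
\end{lemma}

\subsubsection{Upper bound on the value of the inverse}

Each kind of summand can be built from short wires. The constructions are those of \citet[Lemma 5.2]{wun}, and Appendix~\ref{app:geometry} checks that they do not require diagonal operators.

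\begin{lemma}\label{lem:networks}
Place operators on $\mathcal A^{\otimes t}\otimes\mathcal B^{\otimes t}$ on any rectangle of height one and width $w$.
\begin{enumerate}
\item[(i)] If $O$ acts on $s$ copies and $P$ has Schmidt rank at most $R$, then $\val(OP)\le2mt+smw^2+w\log R$.
\item[(ii)] If $Z$ has matrix rank at most $2^{2mt-\lambda}$, then $\val(Z)\le2mt+2tmw^2-\lambda/2$.
\end{enumerate}
\end{lemma}

Recall that $mw^2=400$. Under \eqref{eq:small}, the summands of type (i) in Lemma~\ref{lem:decomp} have value at most $2mt+t+t$. The summand of type (ii) has value at most $2mt+800t-799t$. There are at most $4^t$ summands, and the semiperimeter is at most two. Proposition~\ref{prop:plane}(c) gives
\begin{equation}\label{eq:upper}
\val\big((\bD^{-1})^{\otimes t}\big)\le2mt+6t .
\end{equation}

\subsubsection{From the inverse to the swap}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
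Multiply $D$ by $3/2$, and perturb the $a_j$, $b_j$ and $E_j$ to rational values, keeping each $E_j$ symmetric. We may thus assume that $D$ is rational, $\norm{D^{-1}}\le1$ and $|\mu|\ge1/8$. Suppose that \eqref{eq:small} holds.

\textbf{Averaging.} Draw $u,v\in\{0,1\}^n$ and a $d\times d$ signed permutation matrix $Q$, independently and uniformly. Let $T$ be the operator that, on inputs $(x,y)$, applies
\[
(-1)^{u\cdot y+v\cdot x+u\cdot v}\;Q^{\mathsf T}D(x\oplus u,y\oplus v)^{-1}Q
\]
to the left auxiliary register. It arises from $\bD^{-1}$ by orthogonal maps at the four corners. The sign equals $H(x,y)H(x\oplus u,y\oplus v)$, and $E[Q^{\mathsf T}AQ]=\tau(A)I$ for every $A$. Hence $E[T]=\mu\diag(H)$, with the identity on the auxiliary registers.

\textbf{Three conjugations.} Let $F_A$ and $F_B$ apply the orthogonal matrix $2^{-n/2}H$ to the left and right input registers. By orthogonality of characters, $F_B\diag(H)F_B$ maps $(x,y)$ to $(x,x\oplus y)$, and $F_A\diag(H)F_A$ maps $(x,y)$ to $(x\oplus y,y)$. Three alternating such maps exchange $x$ and $y$. Let $Y'$ exchange the auxiliary registers, take independent copies $T_1,T_2,T_3$ of $T$, and set
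\[
W=Y'\,(F_BT_3F_B)(F_AT_2F_A)(F_BT_1F_B).
\]
Then $W$ is rational, $\norm W\le1$, and $E[W]=\mu^3Y_m$.

Let $\widetilde W$ be the tensor product of $t$ independent copies of $W$. Place its three stages on three stacked rectangles of height one. Each stage is locally equivalent to $(\bD^{-1})^{\otimes t}$, and composing stages is a contraction at shared corners. Two horizontal wires of dimension $d^t$ along the bottom implement the copies of $Y'$. By \eqref{eq:small} and \eqref{eq:upper}, every realization satisfies
\[
\val(\widetilde W)\le3(2mt+6t)+2wt\log d\le6mt+20t .
\]

\textbf{Comparison.} Let $X$ be $\mu^{-3t}$ times the average of $2^{19t}$ independent copies of $\widetilde W$. It is rational and has mean $Y_{mt}$. Since $\norm{\widetilde W}_F\le\norm{Y_{mt}}_F$,
\[
E\norm{X-Y_{mt}}_F^2\le\mu^{-6t}\,2^{-19t}\norm{Y_{mt}}_F^2\le2^{-t}\norm{Y_{mt}}_F^2 .
\]
As $w\le1$ forces $t\ge4^{400}$, some realization meets the hypothesis of Corollary~\ref{cor:rational}. Using $\sqrt{9+w^2}\ge3+w^2/7$, we get
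\[
\val(X)\ge6mt+\tfrac{800}{7}\,t-32 .
\]
On the other hand, Proposition~\ref{prop:plane}(c) with $\kappa\le4$ gives $\val(X)\le6mt+20t+76t$. Since $800/7>114$, the two bounds are incompatible. Thus \eqref{eq:small} fails, and $\log(4rd)>\sqrt n/(20K)$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

The interpolation idea of \citet{aw} shows that Theorem~\ref{thm:trace} is nearly optimal already for $d=1$. Let $S=\sum_ix_iy_i$, and let $\Delta$ be the product of $S-j$ over the even integers $j$ with $|j-n/4|\le2\sqrt n$. If $S$ is odd, then $|\Delta|\ge1$. If $S$ is even, then $\Delta=0$ unless $|S-n/4|>2\sqrt n$, an event of probability at most $3/64$ by Chebyshev's inequality. So $\Delta$ $(0,1)$-separates $\IP_n$, and its rank is at most $(n+1)^{2\sqrt n+1}$.

\section{Conditional disclosure with unlimited entanglement}\label{sec:cds}

Alice and Bob share an arbitrary state $\psi$ that does not depend on their inputs. By purification, we take it to be pure. We allow both parties to know the secret bit $s$, which only strengthens the lower bound. They apply channels $\mathcal N_{x,s}$ and $\mathcal M_{y,s}$ whose outputs have $q$ qubits in total, so that
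\[
\rho_s(x,y)=(\mathcal N_{x,s}\otimes\mathcal M_{y,s})(\psi\psi^*).
\]
We call this an \emph{$(\epsilon_0,\epsilon_1)$-disclosure protocol} for $f$ if $\Delta=(\rho_0-\rho_1)/2$ satisfies \eqref{eq:gap} on every input.

\begin{theorem}\label{thm:cds}
Let $0\le\epsilon_0<\epsilon_1\le1$. Every $(\epsilon_0,\epsilon_1)$-disclosure protocol for $\IP_n$ or its complement satisfies
\[
q+\log\frac{2}{\epsilon_1-\epsilon_0}\ \gtrsim\ \left(1-\frac{\epsilon_0}{\epsilon_1}\right)\sqrt n .
\]
\end{theorem}

The proof is in Appendix~\ref{app:cds}. With unlimited entanglement, the rank of $\Delta$ may be large. However, its entries are inner products of short vectors, as in \citet{ls}, and a random projection reduces the rank.

\paragraph*{Quantum secrets} In the definition of \citet{abmsv}, the secret is a quantum system, and the correctness error $\epsilon$ and privacy error $\delta$ are measured in diamond norm. Running such a protocol on two orthogonal secrets gives a $(\delta,1-\epsilon)$-disclosure protocol.

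\begin{corollary}
For all constants $\epsilon,\delta$ with $\epsilon+\delta<1$, conditional disclosure of a quantum secret for $\IP_n$ requires $\Omega(\sqrt n)$ qubits of communication, whatever the shared entanglement.
\end{corollary}

\section{Quantum statistical zero-knowledge communication}\label{sec:zk}

We use a two-party form of the honest-verifier model of \citet{watrous}; compare \citet{av} and \citet{aklmpw}. The verifier consists of Alice, who holds $x$, and Bob, who holds $y$. Their private registers may have any finite dimension, and their local operations are isometries. The prover knows both inputs. In this section the three parties start uncorrelated, so any entanglement must be created by communication.

In each of $k\ge1$ rounds, Alice and Bob communicate with each other, send a question to the prover, and receive an answer. They then communicate once more, and Alice measures a qubit to decide. The \emph{view} after round $j$ is the joint state of their private registers and the answer. We require the following.
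\begin{enumerate}
\item[(i)] If $f(x,y)=1$, the honest prover is accepted with probability at least $2/3$. If $f(x,y)=0$, no prover is accepted with probability above $1/3$.
\item[(ii)] For each $j$, there is a two-party protocol without the prover, the \emph{simulator}, that outputs a state $\sigma_j(x,y)$ with every register held by its owner. If $f(x,y)=1$, this state is within trace distance $\delta=1/(200k^2)$ of the honest view after round $j$.
\end{enumerate}
The protocol has \emph{cost} $q$ if the proof and each simulator send at most $q$ qubits in total. We assume that each round exchanges at least one qubit, so $k\le q$.

\begin{theorem}\label{thm:zk}
Every such protocol for $\IP_n$ or its complement has $q\gtrsim\sqrt n/k^2$. In particular, $q\gtrsim n^{1/6}$.
\end{theorem}

The proof is in Appendix~\ref{app:zk}. Following \citet{watrous}, we compare consecutive simulated views. Their fidelities are trace norms of pencils, but of unbounded size. We compress these pencils using the fact that the honest private state has low rank.

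\section{Discussion}

We have shown that tolerating errors in both correctness and privacy does not make quantum disclosure of the inner product cheap, and that the same obstruction applies to quantum zero knowledge. The constants are extremely small, and we have not tried to improve them.

Our results do not determine whether the cost of disclosure is linear. Section~\ref{sec:sharp} shows that a linear bound must use more than low rank and correctness on most inputs. They also leave open zero knowledge with free prior entanglement, and general two-message quantum proofs. In the latter model the acceptance probability is the value of a semidefinite program, and we do not know how to approximate it with a bounded number of inverses.

\appendix
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\section{Bounds on the value of placed tensors}\label{app:geometry}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
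Write $X=Z/b$, with $Z$ an integer matrix and $b$ a positive integer. Replace $1/b$ by a nearby nonzero dyadic number. This gives a dyadic matrix $X'$ with $\val(X')=\val(X)$ and $\norm{X'-Y_\ell}_F\le\norm{Y_\ell}_F/64$.

For large $\ell'$, the entries of $X'\otimes Y_{\ell'}$ lie in $2^{-6(\ell+\ell')}\mathbb Z$. Its relative Frobenius distance from $Y_{\ell+\ell'}=Y_\ell\otimes Y_{\ell'}$ is still at most $1/64$. By items (d) and (a) of Proposition~\ref{prop:plane},
\[
2(\ell+\ell')\sqrt{9+w^2}-32\le\val(X'\otimes Y_{\ell'})\le\val(X)+2\ell'\sqrt{9+w^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:networks}]
By items (a) and (b) of Proposition~\ref{prop:plane}, a tensor obtained from wires by local maps has value at most the total value of those wires.

\textbf{Part (i).} Write $P=\sum_{i\le R}A_i\otimes B_i$. A wire along the top edge gives the index $i$ to both top corners, which apply $A_i$ and $B_i$. It has value $w\log R$. Each copy on which $O$ does not act then travels down the two vertical edges, at value $2m$. Each of the other $s$ copies travels along the four half-diagonals, at value $2m\sqrt{1+w^2}\le2m+mw^2$. The site at the center contracts its legs with $O$, after which it carries a trivial factor and can be removed.

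\textbf{Part (ii).} Factor $Z$ through a space of dimension at most $2^{2mt-\lambda}$. Place the two factors on the vertical midline, at heights $3/4$ and $1/4$. Join each to its two nearest corners by wires of dimension $2^{mt}$, and join them to each other by the intermediate space. The total value is at most
\[
4mt\sqrt{\frac1{16}+\frac{w^2}4}+\frac{2mt-\lambda}2\le mt(1+2w^2)+mt-\frac\lambda2 .\qedhere
\]
\end{proof}

\section{Merging the scales of the trace norm}\label{app:merge}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $d=2^s$ and $L=192$. For independent uniform signed permutation matrices $Q_{j,u}$, define
\[
\Phi(B)=\sum_{j=0}^s\ \sum_{u=1}^{L2^{s-j}}4^j\,Q_{j,u}^{\mathsf T}BQ_{j,u}.
\]
Let $G=\Phi(A^{\mathsf T}A)$, and let $\sigma_1,\dots,\sigma_d$ be the singular values of $A$. Put
\[
\varphi(\sigma)=\sum_{j=0}^s2^{-j}\min(4^j\sigma^2,1),\qquad \nu=L\sum_{i=1}^d\varphi(\sigma_i).
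\]
Summing the geometric series on either side of $2^j=1/\sigma$ gives $\varphi(\sigma)\le4\sigma$. For $1/d\le\sigma\le1$, the term $j=\lceil\log(1/\sigma)\rceil$ gives $\varphi(\sigma)\ge\sigma/2$. For $\sigma>1$, the term $j=0$ gives $\varphi(\sigma)\ge1$.

\textbf{Small norm.} If $\norm A_1\le2^{-14}$, then $\nu\le4L\,2^{-14}<1/16$. Split each summand of $G$ into its spectral parts with eigenvalues at most one and greater than one. This gives $G=G_1+G_2$, where $G_1,G_2\succeq0$ and
\[
\tau(G_1)+\rank(G_2)/d\le\nu .
\]
Let $\Pi$ project onto the kernel of $G_2$. The matrix $G(I+G)^{-1}$ is dominated by both $G$ and $I$. Therefore
\[
1-\zeta(A)=\tau\big(G(I+G)^{-1}\big)\le\tau(\Pi G\Pi)+\tau(I-\Pi)\le\nu .
\]

\textbf{Large norm.} Suppose $\norm A_1\ge2$. The singular values below $1/d$ sum to at most one, so $\nu\ge L/2$. Let $X_{j,u}$ be the $(j,u)$ summand of $G$ with its eigenvalues clipped at one, and let $G'=\sum X_{j,u}\preceq G$. The $X_{j,u}$ are independent and their means are multiples of $I$, with $E[G']=\nu I$. Since $0\preceq X_{j,u}\preceq I$,
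\[
E\,\tau\big((G'-\nu I)^2\big)\le\sum_{j,u}E\,\tau(X_{j,u}^2)\le\nu .
\]
Hence the expected fraction of eigenvalues of $G'$ below $\nu/2$ is at most $4/\nu$. It follows that
\[
E\,\zeta(A)\le E\,\tau\big((I+G')^{-1}\big)\le\frac4\nu+\frac2\nu\le\frac{12}L=\frac1{16}.\qedhere
\]
\end{proof}

\section{Decomposing a tensor power of the inverse}\label{app:decomp}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
We identify a function of $z\in[M]^t$ with the operator that is diagonal in the product eigenbasis and has those eigenvalues. A function of $z_S$ then acts only on the copies in $S$.

\textbf{Locating the heavy positions.} For $S\subseteq[t]$, let $V(z_S)\subseteq S$ be the set of positions whose letter is heavy in the subword $z_S$. For $J\subseteq S$, define
\[
g_{J,S}(z_S)=\sum_{J\subseteq U\subseteq S}(-1)^{|S\setminus U|}\,\mathbf 1\{V(z_U)=J\}.
\]
By M\"obius inversion, $\sum_{S\supseteq J}g_{J,S}(z_S)=\mathbf 1\{V(z)=J\}$.

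We claim that $g_{J,S}(z_S)=0$ unless $S\subseteq V(z)$. Suppose that $i\in S\setminus V(z)$. The letter $z_i$ is then heavy in no subword. If $i\in J$, every indicator in the sum vanishes. If $i\notin J$, adding $i$ to $U$ does not change $V(z_U)$, so the terms cancel in pairs.

\textbf{The main terms.} Consider the function
\begin{equation}\label{eq:main}
\sum_{J\subseteq S,\ |S|\le t/400}\Big[g_{J,S}(z_S)\prod_{i\in J}\theta_{z_i}^{-1}\Big]\cdot p_{[t]\setminus J}\big((\theta_{z_i})_{i\notin J}\big).
\end{equation}
If $|V(z)|\le t/400$, the claim shows that the restriction on $|S|$ discards only zero terms. Summing over $S$ then leaves only $J=V(z)$. The subword outside $V(z)$ has no heavy letter, so Lemma~\ref{lem:reciprocal} shows that \eqref{eq:main} equals $\prod_{i\le t}\theta_{z_i}^{-1}$.

There are at most $3^t$ pairs $J\subseteq S$. In each term, the bracket acts on at most $t/400$ copies. The second factor is a polynomial of degree at most $Kt$ in the $t$ copies of $\bD$. It has at most $\binom{Kt+t}{t}\le4^{Kt}$ monomials, each of Schmidt rank at most $r^{Kt}$. This proves (i).

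\textbf{The remainder.} The difference between $(\bD^{-1})^{\otimes t}$ and \eqref{eq:main} is supported on words with $|V(z)|>t/400$. Any word has fewer than $M/K$ heavy letters. Take a union bound over the set of heavy letters and the set of their positions. Since $M\le t$, the fraction of such words is at most
\[
2^M\,2^t\,K^{-t/400}\le2^{2t-1600t}.
\]
There are $2^{2mt}$ words in all, which proves (ii).
\end{proof}

\section{From disclosure protocols to pencils}\label{app:cds}

Here and in Appendix~\ref{app:zk}, we use the bound $E|\langle g,v\rangle|^4\le3\norm v^4$, valid for a uniform sign vector $g$ and any complex vector $v$.

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
Let $d=2^q$. Each entry of $\rho_s(x,y)$ has the form
\[
\big\langle\psi,\ \mathcal N_{x,s}^*(e)\otimes\mathcal M_{y,s}^*(e')\,\psi\big\rangle
\]
for matrix units $e$ and $e'$. Adjoints of channels are contractions in operator norm. The entry is therefore the inner product of a vector depending on $(x,s)$ and a vector depending on $(y,s)$, both of norm at most one. Concatenate the vectors for $s=0,1$, divide by $\sqrt2$, and change one sign. Each entry of $\Delta$ then becomes $\langle\alpha(x),\beta(y)\rangle$ with $\norm{\alpha(x)},\norm{\beta(y)}\le1$. There are finitely many such vectors, so we may regard them as lying in a finite-dimensional space.

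For a uniform sign vector $g$, the product $\langle\alpha(x),g\rangle\langle g,\beta(y)\rangle$ has mean $\langle\alpha(x),\beta(y)\rangle$ and second moment at most three. Let $\eta=(\epsilon_1-\epsilon_0)/3$, and replace each entry by the average of $R=\lceil24d^3/\eta^2\rceil$ independent such products. The resulting pencil $\widetilde\Delta$ has rank at most $r=d^2R$. On each input,
\[
E\norm{\widetilde\Delta-\Delta}_1^2\le d\,E\norm{\widetilde\Delta-\Delta}_F^2\le\frac{3d^3}R\le\frac{\eta^2}8 .
\]
By Markov's inequality and averaging, some choice of the sign vectors makes $\widetilde\Delta$ $(\epsilon_0+\eta,\epsilon_1-\eta)$-separate the predicate. Finally,
\[
1-\frac{\epsilon_0+\eta}{\epsilon_1-\eta}\ge\frac13\left(1-\frac{\epsilon_0}{\epsilon_1}\right),\qquad \log(2rd)\le6q+2\log\frac1{\epsilon_1-\epsilon_0}+9,
\]
and the result follows from Theorem~\ref{thm:trace}.
\end{proof}

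\section{From zero-knowledge protocols to pencils}\label{app:zk}

\begin{proof}[Proof of Theorem~\ref{thm:zk}]
Let $\sigma_0$ be the verifier's initial state. For $1\le j\le k$, let $\omega_j$ be the private state obtained by running the verifier on $\sigma_{j-1}$ and discarding the next question. Let $\omega_j'$ be the private marginal of $\sigma_j$. Write $F_j=\norm{\sqrt{\omega_j}\sqrt{\omega_j'}}_1$ for their fidelity, and $p$ for the probability that the verifier's final step accepts $\sigma_k$. These quantities are defined on every input.

\textbf{Fidelities as trace norms.} Run the simulators coherently, to obtain purifications $\phi_j$ and $\phi_j'$ of $\omega_j$ and $\omega_j'$. Let $X_j$ be the partial trace of $\phi_j'\phi_j^*$ over the private registers. Then $\norm{X_j}_1=F_j$, by Uhlmann's theorem.

Expanding each transmitted qubit in the standard basis writes $\phi_j$ as a sum of at most $2^{2q}$ vectors $\alpha(x)\otimes\beta(y)$, and $\phi_j'$ as a sum of at most $2^q$. Hence
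\begin{equation}\label{eq:local}
X_j(x,y)=\sum_{i\le2^{3q}}A_i(x)\otimes B_i(y),
\end{equation}
where the factors act between Alice's and between Bob's discarded registers. In the same way, the matrix $p(x,y)$ has rank at most $2^{4q}$.

\textbf{Inputs with $f=1$.} The prover's answer does not change the honest private marginal. Both $\omega_j$ and $\omega_j'$ are within trace distance $\delta$ of that marginal, so $F_j\ge1-2\delta$. Also $p\ge2/3-\delta$.

The honest marginal has rank at most $2^q$, because at most $q$ qubits pass between the verifier and the prover. Let $\Pi$ project onto its support. Inserting $\Pi$ and $I-\Pi$ in the partial trace gives $X_j=X_j^0+X_j^1$, where
\[
\rank X_j^0\le2^q,\qquad\norm{X_j^1}_1\le\norm{(I-\Pi)\phi_j}\,\norm{(I-\Pi)\phi_j'}\le\delta .
\]

\textbf{Inputs with $f=0$.} A prover can keep the global state after round $j$ within Euclidean distance $\sum_{i\le j}\sqrt{2(1-F_i)}$ of a purification of $\sigma_j$. Indeed, the verifier's next step turns a purification of $\sigma_{j-1}$ into a purification of $\omega_j$, with all non-private registers held by the prover. By Uhlmann's theorem, an isometry on those registers brings it within $\sqrt{2(1-F_j)}$ of a purification of $\sigma_j$. Let $u=\sum_j(1-F_j)$. Soundness and the Cauchy--Schwarz inequality give $p\le1/3+\sqrt{2ku}$. Maximizing over $u\ge0$, we find
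\begin{equation}\label{eq:sound}
\sum_{j=1}^kF_j+\frac p{3k}\le k-u+\frac1{9k}+\frac{\sqrt{2ku}}{3k}\le k+\frac1{6k}.
\end{equation}

\textbf{Compression.} Let $R=\lceil288k4^q/\delta^2\rceil$. For each $j$, let $S$ and $S'$ have $R$ independent rows of the form $R^{-1/2}(g\otimes g')^{\mathsf T}$, where $g$ and $g'$ are uniform sign vectors on Alice's and Bob's discarded registers. By \eqref{eq:local}, $\widetilde X_j=SX_jS'^{\mathsf T}$ is a pencil of size $R$ and rank at most $R^22^{3q}$.

Applying the fourth-moment bound to $g$ and then to $g'$ gives $E|\langle g\otimes g',v\rangle|^4\le9\norm v^4$. This has two consequences for a fixed matrix $X=\sum_is_iu_iv_i^*$, written in its singular value decomposition, with $\norm X_1\le1$.

First,
\[
\norm{SXS'^{\mathsf T}}_1\le\frac12\sum_is_i\norm{Su_i}^2+\frac12\sum_is_i\norm{S'v_i}^2 .
\]
Each sum has mean $\norm X_1$ and variance at most $9/R$. So $\norm{SXS'^{\mathsf T}}_1\le\norm X_1+\delta$, except with probability $18/(R\delta^2)$.

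Second, suppose that $\rank X\le2^q$. The Gram matrices of $(Su_i)$ and of $(S'v_i)$ differ from the identity by at most $9\cdot4^q/R$ in mean squared Frobenius norm. Except with probability $18\cdot4^q/(R\delta^2)$, both have least eigenvalue at least $1-\delta$. In that case $\norm{SXS'^{\mathsf T}}_1\ge(1-\delta)\norm X_1$.

If $f=0$, apply the first bound to $X_j$. If $f=1$, apply the first bound to $X_j^1$ and the second to $X_j^0$. On each input, with probability at least $7/8$, the following holds for all $j$:
\[
\norm{\widetilde X_j}_1\le F_j+\delta\ \text{ if }f=0,\qquad \norm{\widetilde X_j}_1\ge(1-\delta)(1-3\delta)-2\delta\ge1-6\delta\ \text{ if }f=1 .
\]
Fix the sign vectors so that this holds on at least $7/8$ of the inputs.

\textbf{Conclusion.} Let $\Delta$ be the direct sum of $\widetilde X_1,\dots,\widetilde X_k$ and the scalar $p/(3k)$. Recall that $\delta=1/(200k^2)$. On the good inputs with $f=0$, inequality \eqref{eq:sound} gives
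\[
\norm\Delta_1\le k+\frac1{6k}+k\delta\le k+\frac{0.18}k .
\]
On those with $f=1$,
\[
\norm\Delta_1\ge k-6k\delta+\frac{2/3-\delta}{3k}\ge k+\frac{0.19}k .
\]
Thus $\Delta$ separates $f$ with $1-\epsilon_0/\epsilon_1\ge1/(200k^2)$. Since $k\le q$, its size and rank are $2^{O(q)}$. Theorem~\ref{thm:trace} gives $q\gtrsim\sqrt n/k^2$, and hence $q^3\gtrsim\sqrt n$.
\end{proof}

\end{document}
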